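\documentclass[11pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\spe}[1]{\mathtt{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[Coloring Complexes of Hopf Monoids]{A Short Approach to Coloring Complexes of Combinatorial Hopf Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Chromatic Polynomials, Quasisymmetric Functions, Hopf Monoids, Balanced Simplicial Complexes}

\begin{abstract}
We give a short proof of White's theorem that a balanced convex character on a linearized Hopf monoid yields balanced coloring complexes, $M$-increasing quasisymmetric functions, and super flawless chromatic polynomials. The proof reads the three axioms for such a character as three properties of one simplicial complex. We also give a short proof that coloring complexes form the terminal linearized Hopf monoid with a convex character.
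\end{abstract}

\maketitle

\section{Introduction}

Aguiar, Bergeron and Sottile \cite{abs} attach a quasisymmetric function to each element of a graded connected Hopf algebra with a character. For graphs, their construction returns Stanley's chromatic symmetric function \cite{stanley}. Graph colorings also have a geometric model, the coloring complex of Steingr\'imsson \cite{steingrimsson}. White \cite{white} extended this model to linearized Hopf monoids in species, used it to prove inequalities for the associated invariants, and showed that the resulting complexes form a terminal object. The purpose of this paper is to simplify the proofs of these results. We start with the case of graphs.

A proper coloring cuts the vertex set of a graph into a sequence of independent sets. These sequences are the faces of a relative subcomplex of the Coxeter complex of type $A$, and the chromatic symmetric function counts them by block sizes. For a structure $\spe{h}$ in a Hopf monoid, the coproduct does the cutting, and a character $\varphi$ with values $0$ and $1$ decides which pieces are allowed. The cuts with allowed pieces form the \emph{coloring complex} $\Phi_\varphi(\spe{h})$. Informally, $\varphi$ is \emph{balanced convex} if one-point structures are allowed, every larger structure can be cut, and the pieces of an allowed structure are allowed. Full definitions appear in Sections \ref{sec:complexes}--\ref{sec:realization}. The following is the main theorem of \cite{white}, where it is Theorem 5.

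\begin{theorem}[White]\label{thm:main}
Let $(\mathbb{K}\spe{H},\varphi)$ be a linearized combinatorial Hopf monoid, and let $\spe{h}$ be a structure on a set of size $n\geq 1$.
\begin{enumerate}
\item If $\varphi$ is convex, then $\Phi_\varphi(\spe{h})$ is a relative simplicial complex, and
\[\Psi_\varphi(\spe{h},\mathbf{x})=\sum_{I\subseteq[n-1]} f_I(\Phi_\varphi(\spe{h}))\,M_{\alpha(I)}.\]
\item If $\varphi$ is balanced convex, then $\varphi$ is convex and $\Phi_\varphi(\spe{h})$ is balanced of dimension $n-2$.
\item If $\varphi$ is balanced convex, then $\Psi_\varphi(\spe{h},\mathbf{x})$ is $M$-increasing: the coefficient of $M_\alpha$ is at most that of $M_\beta$ whenever $\beta$ refines $\alpha$. Moreover, if $\chi_\varphi(\spe{h},x)=\sum_{i=0}^n f_i\binom{x}{i}$, then $f_0=0$ and $(f_1,\ldots,f_n)$ is super flawless:
\[(n-i)f_i\leq i f_{i+1}\qquad\text{for } 1\leq i<n.\]
\end{enumerate}
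\end{theorem}

In \cite{white}, part (2) takes two inductions on the ground set, one for convexity and one for dimension, and a further argument for purity. Part (3) takes two inductions on the number of facets. We need none of these. Our proof looks at the simplicial complex $\cZ$ of \emph{all} cuts with nonzero coproduct. The three axioms say that the facets of $\cZ$ are complete flags, that these facets lie in $\Phi_\varphi(\spe{h})$, and that $\Phi_\varphi(\spe{h})$ is closed upward in $\cZ$. Convexity, dimension and purity follow together. Part (3) then comes from one injection.

Several ingredients have appeared before. White uses ambient complexes like $\cZ$ in \cite{white-ehrhart,white-cm} to present coloring complexes as pairs. The injection is the familiar rank-selection argument for graded posets; equivariant versions of the resulting inequality, and injective maps expressing them, appear in \cite{white-class,white-digraph}. The summation that passes from $M$-increasing to super flawless is taken from \cite[Section 2.2]{white-class}. Proposition \ref{prop:convex}, and the converse half of Proposition \ref{prop:balanced}, follow the arguments of \cite{white}. All of these steps are proved below.

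In Section \ref{sec:terminal} we turn to the universal property. Let $\spe{C}$ be the species of abstract relative coloring complexes, let $\spe{BC}$ be the subspecies of balanced ones, and let $\sigma$ be the indicator of containing the empty face.

\begin{theorem}[White {\cite[Section 5.2]{white}}]\label{thm:terminal}
The pair $(\mathbb{K}\spe{C},\sigma)$ is a linearized combinatorial Hopf monoid, and it is terminal among those with a convex character. The pair $(\mathbb{K}\spe{BC},\sigma)$ is terminal among those with a balanced convex character. In both cases the unique morphism is $\spe{h}\mapsto\Phi_\varphi(\spe{h})$.
\end{theorem}

Here the simplification is to restate White's flag exchange condition: the faces through a given vertex form a Cartesian product. The factors of that product are the coproduct. One identity of sets then gives both closure under multiplication and the compatibility axiom, and another gives both coassociativity and uniqueness. The model for this argument is the dual of the Hopf monoid of set compositions \cite{am-book}, which is terminal among all Hopf monoids with a character (see \cite[Section 5]{ardila-sanchez}). We do not use that result. The proof of Theorem \ref{thm:main} is independent of Section \ref{sec:terminal}.

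\section{Balanced Relative Complexes}
\label{sec:complexes}

In this section, we describe subcomplexes of the Coxeter complex by set compositions, and prove the inequalities for their face numbers.

\subsection{Set compositions and albums}

Let $N$ be a set of size $n$. A \emph{set composition} $C=(C_1,\ldots,C_k)\models N$ is an ordered partition of $N$ into nonempty blocks. It is \emph{complete} if all blocks are singletons. We write $(N)$ for the composition with one block; if $N=\emptyset$, this symbol denotes the composition with no blocks. We write $CD$ for the concatenation of compositions of disjoint sets. We write $C\cap S$ for the result of intersecting each block with $S$ and discarding empty blocks. We say that $D$ \emph{refines} $C$, and write $C\leq D$, if $D=D_1\cdots D_k$ with $D_i\models C_i$.

We identify $C$ with the flag whose vertices are the sets $C_1\cup\cdots\cup C_i$ for $1\leq i<k$. The compositions of $N$ then become the faces of the Coxeter complex of type $A$, and $\leq$ becomes inclusion. Color each vertex by its cardinality. A face has at most one vertex of each color in $[n-1]$, and a complete face has exactly one. A face with color set $I=\{i_1<\cdots<i_{k-1}\}$ has block sizes
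\[\alpha(I)=(i_1,\,i_2-i_1,\,\ldots,\,n-i_{k-1}).\]
Note that $\alpha(J)$ refines $\alpha(I)$ exactly when $I\subseteq J$.

\begin{definition}
An \emph{album} on $N$ is a set $\cA$ of compositions of $N$, called its \emph{faces}. It is \emph{convex}, or a \emph{relative simplicial complex}, if $C\leq D\leq E$ and $C,E\in\cA$ imply $D\in\cA$. It is \emph{balanced} if it is nonempty and convex, and every face is refined by a complete face of $\cA$.
\end{definition}

For $n\geq1$, a balanced album is thus a pure relative simplicial complex of dimension $n-2$, properly colored by $[n-1]$. We let $f_I(\cA)$ be the number of faces with color set $I$.

\subsection{Flag $f$-vectors}

\begin{proposition}\label{prop:inequalities}
Let $\cA$ be a balanced album on a set of size $n\geq1$. Then $f_I(\cA)\leq f_J(\cA)$ for $I\subseteq J\subseteq[n-1]$. If $f_i$ is the number of faces with $i$ blocks, then $(n-i)f_i\leq if_{i+1}$ for $1\leq i<n$.
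\end{proposition}

\begin{proof}
For each face $C$ with color set $I$, choose a complete face $L\geq C$, and let $D$ consist of the vertices of $L$ with colors in $J$. Since $C\leq D\leq L$, the flag $D$ is a face with color set $J$. We recover $C$ from $D$ by keeping the vertices with colors in $I$. Hence $C\mapsto D$ is injective.

Now sum $f_I(\cA)\leq f_J(\cA)$ over all pairs $I\subset J$ with $|I|=i-1$ and $|J|=i$. Each $I$ occurs $n-i$ times and each $J$ occurs $i$ times.
\end{proof}

\section{Combinatorial Hopf monoids}
\label{sec:hopf}

In this section, we recall the algebraic definitions, with the conventions of \cite{white}. General references are \cite{am-book,am-survey}.

\subsection{Linearized Hopf monoids}

A \emph{pointed set species} $\spe{H}$ assigns to each finite set $N$ a finite set $\spe{H}_N$ with a base point $0$, functorially in bijections. The nonzero elements are the \emph{structures} on $N$. They form a basis of a vector space $\mathbb{K}\spe{H}_N$, whose zero vector we identify with the base point. We call $\mathbb{K}\spe{H}$ a \emph{linearized Hopf monoid} if there is exactly one structure $1$ on $\emptyset$, and there are linear operations as follows, natural with respect to relabeling.
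\begin{enumerate}
\item There is an associative product with unit $1$, which takes structures $\spe{x}$ on $S$ and $\spe{y}$ on $T$ to a structure $\spe{x}\cdot\spe{y}$ on $S\sqcup T$.
\item There is a coassociative coproduct $\Delta_{S,T}(\spe{h})=\spe{h}|_S\otimes\spe{h}/S$, where $\spe{h}|_S\in\spe{H}_S$ and $\spe{h}/S\in\spe{H}_T$ are both structures or both $0$. It satisfies $\Delta_{\emptyset,N}(\spe{h})=1\otimes\spe{h}$ and $\Delta_{N,\emptyset}(\spe{h})=\spe{h}\otimes1$.
\item The two are compatible: if $S\sqcup T=U\sqcup V$, then
\[\Delta_{U,V}(\spe{x}\cdot\spe{y})=\bigl(\spe{x}|_{S\cap U}\cdot\spe{y}|_{T\cap U}\bigr)\otimes\bigl(\spe{x}/(S\cap U)\cdot\spe{y}/(T\cap U)\bigr).\]
\end{enumerate}
These axioms define a connected bimonoid, and every connected bimonoid has an antipode \cite[Section 8.4]{am-book}.

A \emph{linearized combinatorial Hopf monoid} also has a \emph{character} $\varphi$. This is a linear functional that is invariant under relabeling, takes values in $\{0,1\}$ on structures, and satisfies $\varphi(1)=1$ and $\varphi(\spe{x}\cdot\spe{y})=\varphi(\spe{x})\varphi(\spe{y})$. A \emph{morphism} is a morphism of Hopf monoids that preserves characters and sends each structure to a structure or to $0$.

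For $C=(C_1,\ldots,C_k)\models N$, let $\Delta_C$ be the iterated coproduct. Then $\Delta_C(\spe{h})$ is either $0$ or a tensor $\spe{h}_1\otimes\cdots\otimes\spe{h}_k$ of structures, which we call the \emph{pieces} of $\spe{h}$ along $C$. Let $D=D_1\cdots D_k$ refine $C$. By coassociativity,
\begin{equation}\label{eq:refine}
\Delta_D(\spe{h})=
\begin{cases}
0 & \text{if } \Delta_C(\spe{h})=0,\\
\Delta_{D_1}(\spe{h}_1)\otimes\cdots\otimes\Delta_{D_k}(\spe{h}_k) & \text{otherwise.}
\end{cases}
\end{equation}

\begin{definition}
Let $\varphi_C=\varphi^{\otimes k}\circ\Delta_C$. The \emph{coloring complex} of $\spe{h}$ is the album
\[\Phi_\varphi(\spe{h})=\{C\models N:\varphi_C(\spe{h})=1\}.\]
Thus $C$ is a face when $\Delta_C(\spe{h})\neq0$ and $\varphi$ equals $1$ on every piece. In particular, $\Phi_\varphi(1)=\{(\emptyset)\}$ and $\Phi_\varphi(0)=\emptyset$.
\end{definition}

\subsection{The chromatic quasisymmetric function}

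The space $\bigoplus_n\mathbb{K}\spe{H}_{[n]}$ is a graded Hopf algebra \cite[Chapter 15]{am-book}. Its coproduct in degree $n$ is the sum of the maps $\Delta_{S,T}$ over all $S\sqcup T=[n]$, each followed by the order-preserving relabelings $S\to[|S|]$ and $T\to[|T|]$. For an integer composition $\alpha=(\alpha_1,\ldots,\alpha_k)$, let $M_\alpha=\sum_{j_1<\cdots<j_k}x_{j_1}^{\alpha_1}\cdots x_{j_k}^{\alpha_k}$.

Following \cite{abs}, the coefficient of $M_\alpha$ in $\Psi_\varphi(\spe{h},\mathbf{x})$ is defined as follows: relabel $\spe{h}$ by $[n]$, take the component of multidegree $\alpha$ in its iterated coproduct, and apply $\varphi$ to each factor. All structure constants are $0$ or $1$, and we compute these coefficients in $\mathbb{Z}$. The polynomial $\chi_\varphi(\spe{h},x)$ is obtained by setting $x$ of the variables to $1$ and the others to $0$.

\begin{proposition}\label{prop:formula}
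Let $\spe{h}$ be a structure on a set of size $n\geq1$, and let $f_i$ be the number of faces of $\Phi_\varphi(\spe{h})$ with $i$ blocks. Then
\[\Psi_\varphi(\spe{h},\mathbf{x})=\sum_{I\subseteq[n-1]}f_I(\Phi_\varphi(\spe{h}))\,M_{\alpha(I)}
\quad\text{and}\quad
\chi_\varphi(\spe{h},x)=\sum_{i=1}^n f_i\binom{x}{i}.\]
\end{proposition}

\begin{proof}
Up to relabeling the factors, the component of multidegree $\alpha(I)$ is the sum of $\Delta_C(\spe{h})$ over all $C$ with block sizes $\alpha(I)$. Since $\varphi$ ignores labels, the coefficient of $M_{\alpha(I)}$ is the sum of $\varphi_C(\spe{h})$ over these $C$, which is $f_I(\Phi_\varphi(\spe{h}))$. The specialization sends $M_\alpha$ to $\binom{x}{i}$ when $\alpha$ has $i$ parts.
\end{proof}

\section{Geometric Realization}
\label{sec:realization}

We now translate the conditions on $\varphi$ into conditions on coloring complexes. The only tool is Equation \eqref{eq:refine}.

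\subsection{Convex characters}

\begin{definition}
The character $\varphi$ is \emph{convex} if, whenever $\varphi(\spe{h})=1$, every coarsening of a face of $\Phi_\varphi(\spe{h})$ is again a face.
\end{definition}

\begin{proposition}\label{prop:convex}
The character $\varphi$ is convex if and only if $\Phi_\varphi(\spe{h})$ is convex for every structure $\spe{h}$.
\end{proposition}

\begin{proof}
Suppose that $\varphi$ is convex, and let $C\leq D\leq E$, where $C$ and $E$ are faces. Each piece $\spe{h}_i$ along $C$ has $\varphi(\spe{h}_i)=1$. By \eqref{eq:refine}, $E\cap C_i$ is a face of $\Phi_\varphi(\spe{h}_i)$, and hence so is its coarsening $D\cap C_i$. By \eqref{eq:refine} again, $D$ is a face. For the converse, note that $\varphi(\spe{h})=1$ means that the least composition $(N)$ is a face.
\end{proof}

\subsection{Balanced realizations}

\begin{definition}
The character $\varphi$ is \emph{balanced convex} if every structure $\spe{h}$ on every finite set $N$ satisfies the following conditions.
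\begin{enumerate}
\item[(B1)] If $|N|=1$, then $\varphi(\spe{h})=1$.
\item[(B2)] If $|N|>1$, then $\Delta_{S,T}(\spe{h})\neq0$ for some nonempty $S$ and $T$.
\item[(B3)] If $\varphi(\spe{h})=1$ and $\Delta_{S,T}(\spe{h})\neq0$, then $\varphi(\spe{h}|_S)=\varphi(\spe{h}/S)=1$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:balanced}
The character $\varphi$ is balanced convex if and only if $\Phi_\varphi(\spe{h})$ is balanced for every structure $\spe{h}$.
\end{proposition}

\begin{proof}
Suppose that $\varphi$ is balanced convex. Put $\Phi=\Phi_\varphi(\spe{h})$ and
\[\cZ=\{C\models N:\Delta_C(\spe{h})\neq0\}.\]
Then $\cZ$ contains $\Phi$ and $(N)$, and it is closed under coarsening by \eqref{eq:refine}. The same equation shows that splitting a block $C_i$ of $C\in\cZ$ into $S,T$ amounts to applying $\Delta_{S,T}$ to the piece $\spe{h}_i$. So the axioms say the following.
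\begin{itemize}
\item By (B2), every maximal element of $\cZ$ is complete.
\item By (B1), every complete element of $\cZ$ lies in $\Phi$.
\item By (B3), splitting a block of an element of $\Phi$ gives an element of $\Phi$, provided the result lies in $\cZ$.
\end{itemize}
By the first two points, every element of $\cZ$ is refined by a complete face of $\Phi$. In particular $\Phi$ is nonempty. If $C\leq D\leq E$ with $C,E\in\Phi$, then $D$ is reached from $C$ by successive splits. These stay below $E$, hence in $\cZ$, so $D\in\Phi$ by the third point. Thus $\Phi$ is balanced.

Conversely, suppose that all coloring complexes are balanced. A complete face of $\Phi_\varphi(\spe{h})$ gives (B1) and (B2). In (B3) we may assume that $S$ and $T$ are nonempty. Choose $C\in\Phi_\varphi(\spe{h}|_S)$ and $D\in\Phi_\varphi(\spe{h}/S)$. Then $(N)$ and $CD$ are faces of $\Phi_\varphi(\spe{h})$, and $(N)\leq(S,T)\leq CD$. So $(S,T)$ is a face, which is (B3).
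\end{proof}

\begin{example}
For posets, $\Delta_{S,T}$ is nonzero when $S$ is an order ideal, and the pieces are the induced subposets. Let $\varphi$ be the indicator of antichains, and let $\spe{p}$ have relations $a<c$ and $b<c$. The maximal elements of $\cZ$ are $(a,b,c)$ and $(b,a,c)$. Its other elements are $(ab,c)$, $(a,bc)$, $(b,ac)$ and $(abc)$. The complex $\Phi_\varphi(\spe{p})$ consists of $(ab,c)$ and the two elements above it, so $\Psi_\varphi(\spe{p},\mathbf{x})=M_{2,1}+2M_{1,1,1}$.
\end{example}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Propositions \ref{prop:formula} and \ref{prop:convex}. If $\varphi$ is balanced convex, then every coloring complex is balanced by Proposition \ref{prop:balanced}, and so $\varphi$ is convex by Proposition \ref{prop:convex}. This is part (2). Part (3) follows by applying Proposition \ref{prop:inequalities} to the formulas in Proposition \ref{prop:formula}.
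\end{proof}

\section{Coloring complexes}
\label{sec:terminal}

In this section, we prove Theorem \ref{thm:terminal}. We first treat arbitrary characters with values in $\{0,1\}$, and impose convexity at the end.

\subsection{Constructions on albums}

For an album $\cA$ on $N=S\sqcup T$, let
\[\cA_{S,T}=\{(C,D): C\models S,\ D\models T,\ CD\in\cA\},\]
and let $\cA|_S$ and $\cA/S$ be the two projections of this set. The \emph{flag exchange condition} of \cite{white} asks that $CD'\in\cA$ whenever $(C,D)$ and $(C',D')$ lie in $\cA_{S,T}$. Equivalently,
\begin{equation}\label{eq:rectangle}
\cA_{S,T}=\cA|_S\times\cA/S\qquad\text{for all } S\sqcup T=N.
\end{equation}
In that case, any pair $(C_0,D_0)\in\cA_{S,T}$ gives
\begin{equation}\label{eq:slice}
\cA|_S=\{C:CD_0\in\cA\}\quad\text{and}\quad\cA/S=\{D:C_0D\in\cA\}.
\end{equation}

Let $\spe{X}_N$ be the set of albums on $N$ that satisfy \eqref{eq:rectangle}, with the empty album as base point. Its convex members are the \emph{abstract relative coloring complexes}, and they form $\spe{C}_N$. Its balanced members, together with the base point, form $\spe{BC}_N$.

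As in \cite{white}, we set $\Delta_{S,T}(\cA)=\cA|_S\otimes\cA/S$. We set $\sigma(\cA)=1$ if $(N)\in\cA$, and $\sigma(\cA)=0$ otherwise. For albums $\cA$ on $S$ and $\cB$ on $T$, we set
\[\cA\cdot\cB=\{C\models S\sqcup T: C\cap S\in\cA,\ C\cap T\in\cB\}.\]

\subsection{The Hopf monoid}

A Cartesian product of albums is empty exactly when the corresponding tensor is zero, and otherwise it determines its factors. We may therefore compare simple tensors by comparing Cartesian products. In these terms, $\Delta_{S,T}(\cA)$ is just the set $\cA_{S,T}$.

\begin{lemma}\label{lem:hopf}
The pair $(\mathbb{K}\spe{X},\sigma)$ is a linearized combinatorial Hopf monoid, and $\Phi_\sigma(\cA)=\cA$ for all $\cA\in\spe{X}_N$.
\end{lemma}

\begin{proof}
By \eqref{eq:slice}, an exchange in $\cA|_S$ or $\cA/S$ is an exchange in $\cA$ between faces with a common suffix or prefix. So both albums belong to $\spe{X}$. Applying \eqref{eq:rectangle} repeatedly, in any order, identifies $\Delta_C(\cA)$ with
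\[\{(D_1,\ldots,D_k): D_i\models C_i,\ D_1\cdots D_k\in\cA\}.\]
This proves coassociativity. It also shows that $\sigma_C(\cA)=1$ exactly when $(C_1)\cdots(C_k)=C$ lies in $\cA$. Hence $\Phi_\sigma(\cA)=\cA$.

Let $\cA\in\spe{X}_S$ and $\cB\in\spe{X}_T$, and let $S\sqcup T=U\sqcup V$. We have $(CD)\cap S=(C\cap S)(D\cap S)$, and likewise for $T$. Thus \eqref{eq:rectangle} for $\cA$ and $\cB$ gives
\[(\cA\cdot\cB)_{U,V}=\bigl(\cA|_{S\cap U}\cdot\cB|_{T\cap U}\bigr)\times\bigl(\cA/(S\cap U)\cdot\cB/(T\cap U)\bigr).\]
The right side is a Cartesian product, so $\cA\cdot\cB$ belongs to $\spe{X}$, and the identity is the compatibility axiom.

The product of nonempty albums is nonempty, as it contains $CD$ for $C\in\cA$ and $D\in\cB$. Either bracketing of a triple product consists of the compositions whose three restrictions are faces, so the product is associative. The only structure on $\emptyset$ is $\{(\emptyset)\}$, and it satisfies the unit and counit axioms. Finally, $\sigma$ is multiplicative because $(N)\cap S=(S)$, and all the constructions commute with relabeling.
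\end{proof}

\begin{lemma}\label{lem:sub}
The species $\spe{C}$ and $\spe{BC}$ are closed under the product and coproduct.
\end{lemma}

\begin{proof}
The maps $C\mapsto C\cap S$, $C\mapsto CD_0$ and $D\mapsto C_0D$ preserve refinement. Preimages of convex sets under such maps are convex, as are intersections of convex sets. By \eqref{eq:slice} and the definition of the product, this settles the claim for $\spe{C}$.

Let $\cA$ be balanced, and let $(C,D)\in\cA_{S,T}$. A complete face refining $CD$ has the form $LL'$, where $C\leq L\in\cA|_S$ and $D\leq L'\in\cA/S$. So $\cA|_S$ and $\cA/S$ are balanced, unless they are empty.

Now let $\cA$ on $S$ and $\cB$ on $T$ be balanced, and let $C\in\cA\cdot\cB$. Choose complete faces $L\in\cA$ and $L'\in\cB$ refining $C\cap S$ and $C\cap T$. Split each block of $C$ into singletons, listed in their order in $LL'$. The result is complete, refines $C$, and restricts to $L$ and $L'$. Hence $\cA\cdot\cB$ is balanced.
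\end{proof}

\subsection{The universal property}

\begin{proposition}\label{prop:universal}
For every linearized combinatorial Hopf monoid $(\mathbb{K}\spe{H},\varphi)$, the map $\Phi_\varphi$ is the unique morphism to $(\mathbb{K}\spe{X},\sigma)$.
\end{proposition}

\begin{proof}
Equation \eqref{eq:refine}, or the counit axiom if $S$ or $T$ is empty, gives
\[\Phi_\varphi(\spe{h})_{S,T}=\Phi_\varphi(\spe{h}|_S)\times\Phi_\varphi(\spe{h}/S).\]
So $\Phi_\varphi(\spe{h})$ belongs to $\spe{X}$, and $\Phi_\varphi$ preserves coproducts.

Let $\spe{x}$ and $\spe{y}$ be structures on $S$ and $T$. By repeated use of compatibility, $\Delta_C(\spe{x}\cdot\spe{y})$ is the factorwise product of $\Delta_{C\cap S}(\spe{x})$ and $\Delta_{C\cap T}(\spe{y})$, with a factor $1$ inserted for each discarded block. Therefore
\[\varphi_C(\spe{x}\cdot\spe{y})=\varphi_{C\cap S}(\spe{x})\,\varphi_{C\cap T}(\spe{y}),\]
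which says that $\Phi_\varphi$ preserves products. By definition, $\Phi_\varphi$ is natural, preserves the unit, and satisfies $\sigma\circ\Phi_\varphi=\varphi$.

Any morphism $\Gamma$ commutes with $\Delta_C$ and preserves characters, so $\sigma_C\circ\Gamma=\varphi_C$. By Lemma \ref{lem:hopf}, $\Gamma(\spe{h})=\Phi_\sigma(\Gamma(\spe{h}))=\Phi_\varphi(\spe{h})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:terminal}]
By Lemma \ref{lem:sub}, $\mathbb{K}\spe{C}$ and $\mathbb{K}\spe{BC}$ are Hopf submonoids of $\mathbb{K}\spe{X}$. Since $\Phi_\sigma(\cA)=\cA$, Propositions \ref{prop:convex} and \ref{prop:balanced} show that $\sigma$ is convex on the first and balanced convex on the second. The same propositions show that the unique morphism of Proposition \ref{prop:universal} lands in $\mathbb{K}\spe{C}$ when $\varphi$ is convex, and in $\mathbb{K}\spe{BC}$ when $\varphi$ is balanced convex.
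\end{proof}

\end{document}
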